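\documentclass[rmp,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\etal{{\it et al.}}
\newcommand{\qh}{\hat q}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\sech}{{\rm sech}}

\begin{document}

\title{Suppression of Bremsstrahlung and Pair Production\\ in Polycrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Calculations of Landau-Pomeranchuk-Migdal suppression model an unaligned solid as a gas of independent atoms. For a polycrystal, the justification is that an average over grain orientations restores the Bethe-Heitler cross section. This article shows that the justification fails beyond the Born approximation. The coherent part of the cross section, 4 to 19\% of the total in six common materials, is suppressed by the fields of the lattice planes before multiple scattering becomes important.

Migdal's formulae are generalized to include this effect to all orders in the planar field. The coherent part is suppressed in proportion to the photon energy for soft bremsstrahlung, and follows a $2/3$ power law for hard bremsstrahlung and pair creation. An inequality shows that the soft photon suppression survives incoherent scattering and grain boundaries. It should be measurable with electrons of a few GeV, in targets whose lattice is regular over several microns.

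\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

A fast electron needs a long stretch of path to radiate a photon, and a photon needs a similar stretch to become a pair. This formation length is the inverse of the smallest longitudinal momentum transfer,
\begin{equation}
\delta=\frac{1}{l_{f0}}=\frac{m^2k}{2EE'} .
\label{delta}
\end{equation}
Here $k$ is the photon energy and $E$ and $m$ are the electron energy and mass. For bremsstrahlung $E'=E-k$, and for pair creation $E'=k-E$. If the medium disturbs the particles within $l_{f0}$, the cross sections of Bethe and Heitler (1934) no longer apply. Klein (1999) reviews the known mechanisms.

The standard description of suppression by multiple scattering, the Landau-Pomeranchuk-Migdal (LPM) effect, is due to Migdal (1956). B.~G. Zakharov (1996) and Baier and Katkov (1998) treated the Coulomb potential more carefully, the latter aiming at an accuracy of a few percent. Arnold \etal\ (2026a,b) have added the overlap of bremsstrahlung with pair creation. All of these calculations place the atoms at random.

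Most solid targets, however, are polycrystals. In a crystal, a fraction $f$ of the Bethe-Heitler cross section is missing from the incoherent process, and is concentrated in a few special directions (Ter-Mikaelian, 1972). In the Born approximation, an average over orientations gives this fraction back.

We will carry out the average without the Born approximation. The bremsstrahlung and pair creation cross sections keep Migdal's form,
\begin{align}
\frac{d\sigma}{dk}&=\frac{1}{3nX_0k}\Big\{y^2\cG+2[1+(1-y)^2]\Phi\Big\},
\label{brem}\\
\frac{d\sigma}{dE}&=\frac{1}{3nX_0k}\Big\{\cG+2\,\frac{E^2+E'^2}{k^2}\,\Phi\Big\},
\label{pair}
\end{align}
where $y=k/E$, $n$ is the density of atoms and $X_0$ the usual radiation length. Migdal has $\Phi=\xi\phi(s)$ and $\cG=\xi G(s)$, where $\xi$, between 1 and 2, describes the growth of the Coulomb logarithm. In a polycrystal these become
\begin{equation}
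\Phi=(\xi-f)\,\phi(s)+\sum_g f_g\phi_g,\qquad
\cG=(\xi-f)\,G(s)+\sum_g f_gG_g,
\label{main}
\end{equation}
with $s^2=E_{LPM}k/[8EE'(\xi-f)]$ and $E_{LPM}=\alpha m^2X_0/4\pi$. The sums run over families of lattice planes, with weights $f_g$ that add up to $f$. The new functions $\phi_g$ and $G_g$ equal 1 for short formation lengths. In coarse grained material they can be small while $\phi(s)$ is still near 1. The cross section is then about $1-f$ times the one predicted by all of the calculations above.

Section \ref{ssemi} estimates the effect from formation lengths, and Sec.~\ref{sgeneral} defines the model. Section \ref{ssoft} finds $\phi_g$ for soft photons, and Sec.~\ref{shard} finds $\phi_g$ and $G_g$ for hard photons and pairs. Section \ref{sconcl} compares the results with earlier work and lists their limits. Measurements and open questions are discussed last. We use $\hbar=c=1$ and $\gamma=E/m$.

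\section{Semi-classical Formulation}
\label{ssemi}

\subsection{The Coherent Part of the Cross Section}

The Bethe-Heitler cross section is proportional to the mean square transverse momentum gained per unit length, $\qh=2\pi m^2/\alpha X_0$. Let $U_a(q)$ be the Fourier transform of the atomic potential, and $u$ the rms thermal displacement along one axis. In a crystal, scattering with momentum transfer $q$ is incoherent with probability $1-e^{-q^2u^2}$ (Ter-Mikaelian, 1972). The incoherent part of $\qh$ is therefore smaller by
\begin{equation}
f\qh=\frac{n}{2\pi}\int_0^\infty dq\,q^3U_a(q)^2e^{-q^2u^2}.
\label{fdef}
\end{equation}

In its place there is a periodic potential $U({\bf r})$, which we take to have zero mean. With one atom per cell, its Fourier coefficients are $\tilde U_{\bf g}=nU_a(g)e^{-g^2u^2/2}$. Parallel reciprocal lattice vectors belong to one family of planes, labelled by the shortest of them, $\pm{\bf g}$. Thus $U=\sum_gU_g(x)$, where $x=\hat{\bf g}\cdot{\bf r}$, and each family exerts a force $F_g=-dU_g/dx$.

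If ${\bf v}$ is the direction of motion, $\psi=\hat{\bf g}\cdot{\bf v}$ is the glancing angle. For randomly oriented grains it is uniform on $[-1,1]$. Only small $\psi$ matters, so the orientation average is
\begin{equation}
\langle A\rangle_g=\frac12\int_{-\infty}^{\infty}d\psi\,\langle A\rangle_x ,
\label{avg}
\end{equation}
where $\langle\ \rangle_x$ is the average over one period. The averaged spectrum of the force is
\begin{equation}
J_g(\Omega)=\int_{-\infty}^\infty d\tau\,e^{i\Omega\tau}\langle F_g(0)F_g(\tau)\rangle_g .
\end{equation}

In the Born approximation $x(t)=x+\psi t$, so the $j$th harmonic has frequency $jg\psi$. Integrating over $\psi$,
\begin{equation}
J_g^{\rm Born}(\Omega)=\pi\sum_{j\ne0}|j|\,g\,|\tilde U_{j{\bf g}}|^2\equiv\qh_g\equiv f_g\qh .
\label{born}
\end{equation}
This spectrum is flat, like that of independent atoms. Atoms are much smaller than their spacing, so the lattice sum may be replaced by $n^{-1}\int d^3g/(2\pi)^3$. Comparison with Eq.~(\ref{fdef}) then gives $\sum_gf_g=f$, and the Bethe-Heitler result is recovered.

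\subsection{Suppression by the Planar Fields}
\label{sest}

A harmonic supplies the longitudinal momentum $g\psi$. Photons of a given energy therefore come mostly from grains with $\psi\sim\delta/g$. For a 50 MeV photon from an 8 GeV electron in iron, this is about 7 $\mu$rad. At such angles the trajectory is far from straight.

Let $2V$ be the depth of $U_g$. The planes deflect the electron by an angle of order $\theta$, and make it oscillate with a frequency of order $\Omega_0$, where
\begin{equation}
\theta=\sqrt{V/E},\qquad \Omega_0=g\theta .
\end{equation}
In the example, $\theta\approx30\ \mu$rad. Even in a perfectly aligned grain the force reverses after a distance $l_f\sim1/\Omega_0$. The usual rule $S=l_f/l_{f0}$ for the suppression factor (Klein, 1999) then suggests that the coherent part is reduced by
\begin{equation}
S\sim k/k_0\qquad{\rm for}\qquad k<k_0=2\gamma^2\Omega_0 .
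\label{est1}
\end{equation}
For a single harmonic of the screened potential $|U_a|=4\pi Z\alpha/(q^2+a^{-2})$,
\begin{equation}
k_0=\sqrt8\,\gamma^{3/2}\omega_p\,\frac{ga}{\sqrt{1+g^2a^2}}\,e^{-g^2u^2/4},
\end{equation}
where $\omega_p^2=4\pi nZ\alpha/m$. The planes that dominate $f$ have $1/a\lesssim g\lesssim1/u$, so they share nearly the same threshold. It grows as $E^{3/2}$, compared with $E$ for dielectric suppression and $k_{LPM}=E^2/E_{LPM}$ for the LPM effect.

At higher energies, the force $gV$ gives the electron a transverse momentum $m$ before it reverses. It then acts like a magnetic field, and the estimate for magnetic suppression (Klein, 1999) suggests
\begin{equation}
S\sim\eta^{-2/3}\qquad{\rm for}\qquad
\eta=\frac{gV}{m\delta}=\frac{2EE'}{kE_F}>1,\qquad E_F=\frac{m^3}{gV}.
\label{est2}
\end{equation}
The following sections derive both laws, with their coefficients.

\section{General Formulation}
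\label{sgeneral}

We use the continuum model of channeling theory (Lindhard, 1965). The particle moves classically in $U({\bf r})$. It also receives Gaussian incoherent kicks, with mean square $\qh_i=(\xi-f)\qh$ per unit length. The grains are independent and isotropically oriented, and their boundaries are met at random, with mean spacing $L$. The Debye-Waller factor cuts off the Fourier series, and we keep an arbitrary finite number of families. All results are to leading order in the small angles $\theta$ and $V/m$.

The radiation from a given trajectory is taken from the quasiclassical method (Baier, Katkov and Strakhovenko, 1998). Consider an interval of length $\tau$. Let $\Delta{\bf p}$ be the change in transverse momentum across it, and $\Sigma^2$ the variance of that momentum over the interval. After integration over angles and a sum over polarizations, the method gives Eqs.~(\ref{brem}) and (\ref{pair}), with $\Phi=(3\Lambda-\cG)/2$ and
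\begin{align}
\Lambda&=\frac{\delta}{\qh}\int_0^\infty\frac{d\tau}{\tau}
\Big\langle\Delta{\bf p}^2\,\sin\big[\delta\tau(1+\Sigma^2/m^2)\big]\Big\rangle,
\label{Lam}\\
\cG&=\frac{6m^2\delta}{\qh}\int_0^\infty\frac{d\tau}{\tau}
\Big\langle\sin\delta\tau-\sin\big[\delta\tau(1+\Sigma^2/m^2)\big]\Big\rangle .
\label{calG}
\end{align}
A convergence factor at large $\tau$ is understood. As a check, weak uncorrelated kicks have $\langle\Delta{\bf p}^2\rangle=\qh\tau$ and $\langle\Sigma^2\rangle=\qh\tau/6$, which gives $\Lambda=\cG=\Phi=1$.

The contribution of one family is written $f_g\Lambda_g$ and $f_gG_g$, so that $\phi_g=(3\Lambda_g-G_g)/2$. For $y\ll1$, dielectric suppression is included as usual, by replacing $m^2$ with $m^2(1+\gamma^2\omega_p^2/k^2)$ at fixed $\qh$.

\section{Soft Bremsstrahlung}
\label{ssoft}

For $y\ll1$, only $\Phi$ is needed. We take $\gamma\theta\ll1$ and $k\gg k_{LPM}$, so that $\xi=1$ and the momentum gained in a formation length is small compared with $m$. The trajectory itself will not be expanded.

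If the transverse force has the spectrum $J(\Omega)$, then
\begin{align}
\langle\Delta{\bf p}^2\rangle&=\frac2\pi\int_0^\infty d\Omega\,\frac{J}{\Omega^2}\,(1-\cos\Omega\tau),\nonumber\\
\langle\Sigma^2\rangle&=\frac1\pi\int_0^\infty d\Omega\,\frac{J}{\Omega^2}
\Big[1-\frac{2(1-\cos\Omega\tau)}{\Omega^2\tau^2}\Big].
\end{align}
Keeping the terms linear in these averages in Eqs.~(\ref{Lam}) and (\ref{calG}) gives the familiar dipole formula
\begin{equation}
\Phi=\frac{3\delta}{2\qh}\int_0^\infty\frac{d\Omega}{\Omega^2}\,P(\delta/\Omega)\,J(\Omega),
\label{dipole}
\end{equation}
where $P(z)=1-2z+2z^2$ for $z<1$ and $P(z)=0$ for $z>1$.

\subsection{Separation of the Planes}
\label{ssep}

We first show that the families contribute independently, although the motion is nonlinear. Within a grain, averages over trajectories evolve with the operator
\begin{equation}
\cL={\bf v}\cdot\nabla_r+E^{-1}{\bf F}_\perp\cdot\nabla_v+D\nabla_v^2,
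\qquad D=\qh_i/4E^2,
\end{equation}
where $\nabla_v$ acts on the unit sphere. The first two terms together are antisymmetric with respect to the stationary weight $e^{-2U/E}$, which is uniform up to $O(\theta^2)$.

For $\lambda>0$ let $\boldsymbol\chi=(\lambda-\cL)^{-1}{\bf F}_\perp$. The Laplace transform of the force correlation is
\begin{equation}
C(\lambda)=\langle{\bf F}_\perp\cdot\boldsymbol\chi\rangle=Q(\boldsymbol\chi,\boldsymbol\chi),
\qquad
Q(A,B)=\lambda\langle AB\rangle+D\langle\nabla_vA\cdot\nabla_vB\rangle .
\label{Q}
\end{equation}
For a single family, the corresponding equation is
\begin{equation}
(\lambda-\cA-D\partial_\psi^2)\chi_g=F_g,\qquad
\cA=\psi\,\partial_x+E^{-1}F_g\,\partial_\psi,
\label{chig}
\end{equation}
and $C_g=\langle F_g\chi_g\rangle_g$.

Choose units in which $g$ and $U$ are of order 1, so that $1/E\sim\theta^2$. Let $\theta\to0$ with $\lambda/\theta$ and $D/\theta^3$ fixed and positive. Rescaling Eq.~(\ref{chig}) shows that $\theta\chi_g$ is a smooth function of $x$ and $\psi/\theta$. For $|\psi|\gg\theta$ it has an expansion in $1/\psi$, beginning with $\chi_g=U_g/\psi$. Hence $Q(\chi_g,\chi_g)\sim1$. The function $B_g=E^{-1}\partial_\psi\chi_g$ is of order 1 in the band $|\psi|\lesssim\theta$, and falls as $\theta^2/\psi^2$ outside it.

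Now try
\begin{equation}
\boldsymbol\chi_0=\sum_g\hat{\bf g}\,\chi_g-{\bf v}U
+\sum_{g\ne g'}\hat{\bf g}\,(\hat{\bf g}\cdot\hat{\bf g}')\,B_gU_{g'}\,\frac{\psi'}{\psi'^2+\theta^2},
\label{trial}
\end{equation}
where $\psi'=\hat{\bf g}'\cdot{\bf v}$. Under $\lambda-\cL$, the first term gives ${\bf F}$, together with cross terms $-\hat{\bf g}(\hat{\bf g}\cdot\hat{\bf g}')B_gF_{g'}$. The second term gives $-{\bf v}({\bf v}\cdot{\bf F})$, which turns ${\bf F}$ into ${\bf F}_\perp$.

In the third term, the derivative of $U_{g'}$ cancels the cross terms, except for a fraction $\theta^2/(\psi'^2+\theta^2)$. What is left is confined to the crossing of two bands, a solid angle $\theta^2$, so its rms value is $O(\theta)$. The second and third terms of Eq.~(\ref{trial}) have rms values $O(1)$, and each remaining operation on them supplies a factor $\theta$. The curvature of the sphere changes Eq.~(\ref{chig}) only by $O(\theta^2\chi_g)$.

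Therefore $(\lambda-\cL)\boldsymbol\chi_0={\bf F}_\perp+{\bf R}$, with $\langle{\bf R}^2\rangle=O(\theta^2)$. The error ${\bf e}=\boldsymbol\chi_0-\boldsymbol\chi$ obeys
\begin{equation}
Q({\bf e},{\bf e})=\langle{\bf e}\cdot{\bf R}\rangle\le\langle{\bf R}^2\rangle/\lambda=O(\theta).
\end{equation}
The last two terms in Eq.~(\ref{trial}) also have $Q=O(\theta)$. For different families, $Q(\chi_g,\chi_{g'})=O(\theta\ln^2\theta)$. So
\begin{equation}
C(\lambda)=\sum_gC_g(\lambda)+O(\theta^{1/2}).
\end{equation}
The Laplace transform determines the positive function $J$, so the spectra add in the limit.

The incoherent kicks do not interfere with the planar force. A kick changes the later force through $\partial_\psi\chi_g$, and $\langle\partial_\psi\chi_g\rangle_g=0$ because $\chi_g$ vanishes at large $|\psi|$. Finally, forces in different grains are uncorrelated. Grain boundaries therefore multiply the correlation by $e^{-|\tau|/L}$, or replace $\lambda$ by $\lambda+1/L$.

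Altogether $J=\qh_i+\sum_gJ_g$. This gives Eq.~(\ref{main}), with $\phi(s)=1$ and
\begin{equation}
\phi_g=\frac{3\delta}{2\qh_g}\int_0^\infty\frac{d\Omega}{\Omega^2}\,P(\delta/\Omega)\,J_g(\Omega).
\label{phig}
\end{equation}
The boundaries smear $J_g$ over a width $1/L$, and $J_g\to\qh_g$ at high frequency. For $L\ll1/\Omega_0$, then, $\phi_g=1$. A fine grained target behaves like an amorphous one.

\subsection{The Spectrum in Large Grains}

For $D\to0$ and $L\to\infty$, the transverse energy $h=E\psi^2/2+U_g(x)$ is conserved and $\psi(t)$ is periodic. Write $\psi=\bar\psi+\sum_{j\ge1}A_j\cos(j\omega t+\varphi_j)$. Equation (\ref{phig}) becomes
\begin{equation}
\phi_g=\frac{3\pi E^2\delta}{4\qh_g}\Big\langle\sum_{j\ge1}A_j^2\,P(\delta/j\omega)\Big\rangle_g .
\label{harm}
\end{equation}
The average covers both channeled and over-barrier orbits.

Since $0\le P\le1$ and $P(0)=1$, the soft limit can be taken inside the average:
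\begin{equation}
\phi_g\le\frac{3\pi E^2W_g}{2\qh_g}\,\delta,
\qquad\hbox{with the ratio of the two sides tending to 1 as $k\to0$.}
\label{linear}
\end{equation}
Here $W_g=\langle(\psi-\bar\psi)^2\rangle_g$. To evaluate it, let $\psi_h(x)=\sqrt{2(h-U_g)/E}$, and let $\psi_s$ be this function at $h=U_{\max}$. Channeled orbits fill $|\psi|<\psi_s$ and have $\bar\psi=0$. Over-barrier orbits have $|\bar\psi|=1/\langle\psi_h^{-1}\rangle_x$, and $d\psi=dh/E\psi_h$. So
\begin{equation}
W_g=\frac13\langle\psi_s^3\rangle_x+\int_{U_{\max}}^\infty\frac{dh}{E}
\Big[\langle\psi_h\rangle_x-\frac{1}{\langle\psi_h^{-1}\rangle_x}\Big].
\label{W}
\end{equation}
The integrand falls as $h^{-3/2}$, so $W_g$ is finite for any bounded potential.

This establishes the linear law of Eq.~(\ref{est1}). In place of the $1/k$ spectrum, the number of coherent photons per unit length and energy tends to the constant $(\alpha/2)\sum_gW_g$. It is independent of $m$, and falls as $E^{-3/2}$.

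The limit in Eq.~(\ref{linear}) also holds when $\gamma\theta$ is not small. As $\delta\to0$, Eqs.~(\ref{Lam}) and (\ref{calG}) are dominated by intervals containing many periods. There, $\Sigma^2$ is constant and $\Delta{\bf p}^2$ averages to $2E^2\overline{(\psi-\bar\psi)^2}$. Each sine integrates to $\pi/2$, whatever the value of $\Sigma^2$. Thus $\Lambda_g\to\pi E^2W_g\delta/\qh_g$ and $G_g/\delta\to0$, which gives the same $\phi_g$.

Most families are dominated by one harmonic, $U_g=-V\cos gx$, with $\qh_g=\pi gV^2/2$. The motion is then that of a pendulum. Measure $\psi$ in units of $\theta$ and frequencies in units of $\Omega_0$. Let $K$ and $K'$ be the complete elliptic integrals with modulus $\kappa$ and $\sqrt{1-\kappa^2}$. The channeled and over-barrier orbits are, respectively,
\begin{align}
\psi&=2\kappa\,{\rm cn}\,t=4\omega_c\sum_{j\ \rm odd}\frac{\cos j\omega_ct}{\cosh j\omega_cK'},
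&\omega_c&=\frac{\pi}{2K},\nonumber\\
|\psi|&=\frac2\kappa\,{\rm dn}\frac t\kappa=\omega_o+2\omega_o\sum_{j\ge1}\frac{\cos j\omega_ot}{\cosh j\kappa\omega_oK'},
&\omega_o&=\frac{\pi}{\kappa K}.
\end{align}
Their weights in Eq.~(\ref{avg}) are $2\kappa\,d\kappa/\omega_c$ and $4\,d\kappa/\kappa^3\omega_o$. With $\zeta=k/k_0$, Eq.~(\ref{harm}) gives a function with no parameters:
\begin{align}
\phi_g(\zeta)={}&48\zeta\sum_{j\ \rm odd}\int_0^1d\kappa\,\kappa\,\omega_c\,\sech^2(j\omega_cK')\,P\Big(\frac{\zeta}{j\omega_c}\Big)\nonumber\\
&+24\zeta\sum_{j\ge1}\int_0^1\frac{d\kappa}{\kappa^3}\,\omega_o\,\sech^2(j\kappa\omega_oK')\,P\Big(\frac{\zeta}{j\omega_o}\Big).
\label{universal}
\end{align}

For $\zeta\gg1$, only small $\kappa$ and $j=1$ in the second line contribute. There $\omega_o=2/\kappa$ and $\sech(\kappa\omega_oK')=\kappa^2/8$, so $\phi_g\to\frac32\int_0^1P\,dz=1$, the Born result. For $\zeta\ll1$ we need Eq.~(\ref{W}). Its first term is $32\theta^3/9\pi$, and quadrature of the second gives $0.41\,\theta^3$, so
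\begin{equation}
\phi_g\simeq4.6\,k/k_0 .
\label{slope}
\end{equation}

\subsection{Multiple Scattering and Grain Boundaries}
\label{sbound}

Incoherent scattering knocks particles into and out of channels, and so does every boundary. One might suspect that this restores the Born result. The following bound, valid for any $D$, $L$ and $U_g$, shows when it cannot.

Let $w=\psi-I$, where $I$ is any continuous constant of the unscattered motion for which $Q(w,w)$ is finite. Then $F_g=E\cA w$. Cut off the averages at a large value of $h$, so that $\cA$ is exactly antisymmetric. The surface terms from $D\partial_\psi^2$ vanish as the cutoff is removed, since $\partial_\psi\chi_g=O(\psi^{-2})$. Using Eq.~(\ref{chig}) and $\langle wF_g\rangle_g=E\langle w\cA w\rangle_g=0$,
\begin{equation}
Q(\chi_g,\chi_g)=\langle F_g\chi_g\rangle_g=-E\langle w\,\cA\chi_g\rangle_g=-E\,Q(w,\chi_g).
\end{equation}
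The Schwarz inequality then gives
\begin{equation}
C_g(\lambda)\le E^2\big[\lambda\langle w^2\rangle_g+D\langle(\partial_\psi w)^2\rangle_g\big].
\label{var}
\end{equation}

A suitable $w$ can be written down for any potential. Measure angles in units of the Lindhard angle $2\theta$. Let $\beta=(U_g-U_{\min})/2V$, which lies between 0 and 1, so that $\rho=\sqrt{\psi^2+\beta}$ is conserved. The sign of $\psi$ is also conserved when $\rho>1$. We may therefore take
\begin{equation}
I={\rm sgn}\,\psi\ \max(0,\rho-1/\rho).
\end{equation}
For $\rho<1$, $w=\psi$. For $\rho>1$ and $\psi>0$,
\begin{equation}
w=\frac1\rho-\frac{\beta}{\rho+\psi},\qquad
\partial_\psi w=\frac{\beta}{\rho(\rho+\psi)}-\frac{\psi}{\rho^3}.
\end{equation}
It follows that $|w|\le\min(1,|\psi|^{-1})$ and $|\partial_\psi w|\le\min(1,\psi^{-2})$ for every $x$. Restoring the units,
\begin{equation}
\langle w^2\rangle_g\le16\,\theta^3,\qquad\langle(\partial_\psi w)^2\rangle_g\le8\theta/3 .
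\label{norms}
\end{equation}

To apply this to the radiation, note that $J_g\ge0$ and $P(\delta/\Omega)/\Omega^2\le2/(\Omega^2+\delta^2)$. Also, with the boundaries included in $J_g$,
\begin{equation}
\frac1\pi\int_0^\infty d\Omega\,\frac{\delta\,J_g(\Omega)}{\Omega^2+\delta^2}=C_g(\delta+1/L).
\end{equation}
Hence $\phi_g\le3\pi C_g(\delta+1/L)/\qh_g$. With Eqs.~(\ref{var}) and (\ref{norms}) and $4E^2D\le\qh$, the sum over families is bounded by
\begin{equation}
0\le\sum_gf_g\phi_g\le\frac{48\pi E^2}{\qh}\Big(\frac1{l_{f0}}+\frac1L\Big)\sum_g\theta^3+2\pi\sum_g\theta .
\label{bound}
\end{equation}
Both sums converge, even if all families are kept, because of the Debye-Waller factor.

The Born approximation gives $f$ for the middle expression. In Eq.~(\ref{bound}), the first term vanishes for soft photons in large grains, and the second falls as $E^{-1/2}$. Incoherent scattering can restore no more than an amount proportional to the solid angle available for channeling. Because the bounds on $w$ hold for every $x$, the conclusion for one family is unchanged if $D$ is peaked at the atomic planes.

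The constants in Eq.~(\ref{bound}) are generous. A better estimate of what scattering restores follows from the choice $|dI/dh|=1/E\langle\psi_h\rangle_x$ above the barrier. The resulting $w$ tends to a constant at large $|\psi|$, where it can be tapered off at no cost as $\lambda\to0$. For $L\to\infty$, Eq.~(\ref{var}) gives
\begin{equation}
J_g(0)=2C_g(0)\le\frac{\qh_i}{2}\bigg\{\langle\psi_s\rangle_x+\int_{U_{\max}}^\infty\frac{dh}{E}
\Big[\langle\psi_h^{-1}\rangle_x-\frac1{\langle\psi_h\rangle_x}\Big]\bigg\}.
\label{J0}
\end{equation}
For the cosine potential the braces equal $(4/\pi+0.106)\theta$, so
\begin{equation}
J_g(0)/\qh_g\le1.76\,\nu,\qquad\nu=D/g\theta^3 .
\label{nu}
\end{equation}
For a typical plane in iron at 8 GeV, this is 4\%. Since $J_g(0)$ is the contribution of the family to the mean square momentum transfer, the coherent part of multiple scattering is suppressed as well.

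\section{Hard Bremsstrahlung and Pair Creation}
\label{shard}

In Eqs.~(\ref{Lam}) and (\ref{calG}), the important intervals have $\delta\tau(1+\Sigma^2/m^2)\lesssim1$. The sideways displacement $\tau\Sigma/E$ is then at most of order $E'/km$. This is small compared with $1/g$ for pair creation, and for bremsstrahlung with $y\gg g/m$. In these cases the force can be evaluated along a straight line, however large the momentum that it transfers.

\subsection{Field and Scattering Together}

The transverse momentum is now ${\bf p}_F(t)=\int{\bf F}\,dt$ plus a random walk. Expand it on $(0,\tau)$ in the orthonormal functions $\sqrt{2/\tau}\cos(j\pi t/\tau)$, $j\ge1$. Then $\tau\Sigma^2$ is the sum of the squared coefficients, and $\Delta{\bf p}$ is $-\sqrt{8/\tau}$ times the sum of those with odd $j$.

The coefficients are independent Gaussian variables. Their means ${\bf c}_j$ are the coefficients of ${\bf p}_F$, and each component has variance $(\qh_i/2)(\tau/j\pi)^2$. The weight $\exp(i\delta\tau\Sigma^2/m^2)$ divides both the mean and the variance by
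\begin{equation}
N_j=1+(\mu\tau/j\pi)^2,\qquad\mu^2=-i\delta\qh_i/m^2 .
\end{equation}
Define
\begin{equation}
M=\frac{\delta}{m^2}\sum_{j\ge1}\frac{{\bf c}_j^2}{N_j},\qquad
\boldsymbol\Delta=\sqrt{\frac8\tau}\sum_{j\ \rm odd}\frac{{\bf c}_j}{N_j}.
\end{equation}
Using $\prod_jN_j=\sinh(\mu\tau)/\mu\tau$ and $\sum_{j\,\rm odd}(j^2\pi^2+z^2)^{-1}=\tanh(z/2)/4z$, the Gaussian integrals give
\begin{align}
\Lambda&=\frac{\delta}{\qh}\,{\rm Im}\int_0^\infty d\tau\,\frac{\mu\,e^{i\delta\tau}}{\sinh\mu\tau}
\Big\langle\Big[\frac{2\qh_i}{\mu}\tanh\frac{\mu\tau}{2}+\boldsymbol\Delta^2\Big]e^{iM}\Big\rangle,
\label{Lfull}\\
\cG&=\frac{6m^2\delta}{\qh}\,{\rm Im}\int_0^\infty d\tau\,e^{i\delta\tau}
\Big\langle\frac1\tau-\frac{\mu\,e^{iM}}{\sinh\mu\tau}\Big\rangle .
\label{Gfull}
\end{align}
The remaining average is over the grains. These formulae hold to all orders in both the scattering and the lattice field.

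For ${\bf c}_j=0$ they reduce to Migdal's, with $s=\delta/\sqrt8|\mu|$. For example, the substitution $t=2\mu\tau$ and a rotation of the contour give
\begin{equation}
\cG=(\xi-f)\,48s^2\Big[\frac\pi4-\frac12\int_0^\infty dt\,e^{-st}\frac{\sin st}{\sinh(t/2)}\Big]=(\xi-f)\,G(s).
\end{equation}

Inside a grain, one family contributes $-\hat{\bf g}\,U_g(x+\psi t)/\psi$ to ${\bf p}_F$. This is comparable to $m$ only in the band $|\psi|\lesssim V/m$. Outside the band, second order in $U_g$ is enough, and different families do not interfere after the average over position. Two bands cross on a solid angle $(V/m)^2$, compared with $V/m$ for one band.

To leading order in $V/m$ the families therefore add, and Eq.~(\ref{main}) follows. The terms $f_g\Lambda_g$ and $f_gG_g$ are found by keeping one family in Eqs.~(\ref{Lfull}) and (\ref{Gfull}), subtracting the value at ${\bf c}_j=0$, and averaging with Eq.~(\ref{avg}).

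\subsection{The Suppression Functions}

The planar term is formed over a length $l_{f0}\min(1,\eta^{-2/3})$. On this length, $|\mu\tau|^2$ is at most of order $E_F/2E_{LPM}$, whatever the energy. This ratio is 0.008 in diamond and 0.05 in iron. We therefore set $\mu=0$ in the planar term, and take $L\gg l_{f0}$.

The integrals simplify if $\psi$ is traded for $\ell=|\psi|\tau$, the distance crossed normal to the planes. Define two effective forces,
\begin{equation}
F_1=\frac{U_g(x)-U_g(x+\ell)}{\ell},\qquad
F_2^2=\frac{1}{\ell^2}\times\big[\hbox{variance of $U_g$ on $(x,x+\ell)$}\big].
\end{equation}
Then $\Delta{\bf p}^2=F_1^2\tau^2$, $\Sigma^2=F_2^2\tau^2$, and $\frac12\int d\psi=\int_0^\infty d\ell/\tau$. At fixed $\ell$ the phase is exactly cubic in $\tau$, although the field is not uniform. It equals $zt+t^3/3$, where
\begin{equation}
z=\big(m^2\delta^2/3F_2^2\big)^{1/3},\qquad t=\delta\tau/z .
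\end{equation}
In terms of the Scorer function, $\pi\,{\rm Gi}(z)=\int_0^\infty\sin(zt+t^3/3)\,dt$, the result is
\begin{align}
\Lambda_g&=\frac1{\qh_g}\int_0^\infty d\ell\,\big\langle F_1^2\,\pi z\,{\rm Gi}(z)\big\rangle_x,
\label{Lg}\\
G_g&=\frac{18}{\qh_g}\int_0^\infty d\ell\,\big\langle F_2^2\,z^2H(z)\big\rangle_x,
\label{Gg}\\
H(z)&=\int_0^\infty\frac{dt}{t^2}\big[\sin zt-\sin(zt+t^3/3)\big].
\nonumber
\end{align}
Note that $H''=\pi\,{\rm Gi}-1/z$.

For weak fields, $z$ is large, with $\pi z\,{\rm Gi}=1+2/z^3+\dots$ and $3z^2H=1+4/z^3+\dots$. The Fourier series of $U_g$ gives $\int d\ell\,\langle F_1^2\rangle_x=6\int d\ell\,\langle F_2^2\rangle_x=\qh_g$. So
\begin{equation}
\Lambda_g\simeq1+\frac{6}{m^2\delta^2\qh_g}\int d\ell\,\langle F_1^2F_2^2\rangle_x,\qquad
G_g\simeq1+\frac{72}{m^2\delta^2\qh_g}\int d\ell\,\langle F_2^4\rangle_x .
\end{equation}
The Born result is again recovered as $\delta\to\infty$.

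For strong fields, we may put $z=0$ in the bounded function ${\rm Gi}$, because $F_1^2F_2^{-2/3}$ falls as $\ell^{-4/3}$ and is integrable. The bounds $|H|\le{\rm const}\times\min(1,z^{-2})$ and $F_2\le V/\ell$ show that $G_g=O(1/\eta)$, which is negligible in comparison. Since $\pi\,{\rm Gi}(0)=3^{-2/3}\Gamma(1/3)/2$,
\begin{equation}
\phi_g\simeq\frac{\Gamma(1/3)}{4}\,\frac{(m\delta)^{2/3}}{\qh_g}
\int_0^\infty d\ell\,\big\langle F_1^2F_2^{-2/3}\big\rangle_x .
\label{twothirds}
\end{equation}
This is the law anticipated in Eq.~(\ref{est2}).

For the cosine potential, let $b=g\ell/2$, and let $\varphi$ be the phase $gx$ at the middle of the interval. In units of $gV$,
\begin{align}
F_1^2&=\frac{\sin^2b}{b^2}\sin^2\varphi,\nonumber\\
4b^2F_2^2&=\Big(\frac12-\frac{\sin2b}{4b}\Big)\sin^2\varphi
+\Big(\frac12+\frac{\sin2b}{4b}-\frac{\sin^2b}{b^2}\Big)\cos^2\varphi .
\end{align}
The weak field integrals are elementary, and the strong field one is done by quadrature:
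\begin{equation}
\Lambda_g\simeq1+\frac{23}{80}\eta^2,\quad G_g\simeq1+\frac{53}{140}\eta^2\quad(\eta\ll1);
\qquad\phi_g\simeq2.6\,\eta^{-2/3}\quad(\eta\gg1).
\end{equation}
As the energy rises, the cross section first goes above the Bethe-Heitler value and then drops below it. For symmetric pairs, $\eta=k/2E_F$.

\section{Theoretical Conclusions}
\label{sconcl}

\subsection{Comparison with Earlier Calculations}

Equation (\ref{main}) reduces to Migdal's result for $f=0$. For coarse grains it differs from the amorphous calculations by as much as $f$, at energies where those calculations all agree with Bethe and Heitler. A better treatment of the Coulomb potential refines the first term of Eq.~(\ref{main}), but does not remove this difference.

Several ingredients are known. The reduced incoherent cross section of a crystal is described by Ter-Mikaelian (1972), and Mazzolari \etal\ (2020) observed reduced multiple scattering in a silicon crystal. Radiation and pair creation at a fixed orientation are treated by Baier, Katkov and Strakhovenko (1998), and together with the LPM effect by Baier and Katkov (2007).

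The closest precedent is the bent crystal, in which an over-barrier particle sweeps through a range of angles to one family of planes. Bondarenco (2010) showed that volume reflection produces a dip in the coherent spectrum at small $k$. What is added here is the average over all orientations and orbits, the resulting functions $\phi_g$ and $G_g$, and the bound in Eq.~(\ref{bound}). We know of no earlier derivation of these.

Some of the methods come from other fields. The pendulum sums in Eq.~(\ref{universal}) are those used by O'Neil (1965) for nonlinear Landau damping, and Eq.~(\ref{J0}) has its counterpart in the weakly collisional theory of V.~E. Zakharov and Karpman (1963). Trial functions that are constant on streamlines are a standard tool in the theory of convection enhanced diffusion (Fannjiang and Papanicolaou, 1994).

\subsection{Range of Validity}

Section \ref{ssoft} requires $g\ll E\theta\ll m$ and $k\gg k_{LPM}$. The first inequality ensures that the motion is classical. Section \ref{shard} requires $y\gg g/m$ for bremsstrahlung, and has no such restriction for pairs. Neither includes photon absorption, which matters when the formation length approaches $X_0$ (Arnold \etal, 2026b).

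Two regions of soft photon emission are not fully covered. For $\gamma\theta\gtrsim1$, only the limit $k\to0$ in the absence of scattering has been derived. For $k\lesssim k_{LPM}\ll k_0$, the planes should act only through $J_g(0)$, which is small by Eq.~(\ref{nu}). We expect the first term of Eq.~(\ref{main}) to suffice there, but this is an estimate.

Real grains also contain dislocations. The length $L$ should be understood as the size of a block within which the planes keep their direction to better than $\theta$. Their radius of curvature must exceed $E/gV$, which is 1.5 cm for iron at 8 GeV. Heavily worked metal is unlikely to meet these conditions.

\section{Experimental Prospects}
\label{sexp}

For the screened potential of Sec.~\ref{sest}, with $a=111Z^{-1/3}/m$, Eq.~(\ref{fdef}) gives
\begin{equation}
f=\frac{(1+r)\,e^rE_1(r)-1}{2\,[\ln(184Z^{-1/3})-f_C+Z^{-1}\ln(1194Z^{-2/3})]},\qquad r=u^2/a^2 .
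\end{equation}
Here $E_1$ is the exponential integral, and $f_C$ is the Coulomb correction in $X_0$ (Tsai, 1974). Table \ref{tab} lists $f$ and the other scales. The entries are indicative, because the screening model is crude.

\begin{table}
\caption{Scales for polycrystalline suppression. The room temperature amplitudes $u$ are standard values (Gemmell, 1974). The planar quantities are for one harmonic with $g=1/a$. The columns $1/\Omega_0$, $k_0$, $k_{LPM}$ and $\nu$ are for 8 GeV electrons.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
 & $u$ & $f$ & $V$ & $1/\Omega_0$ & $k_0$ & $k_{LPM}$ & $\nu$ & $E_F$ & $E_{LPM}$\\
 & (\AA) & & (eV) & ($\mu$m) & (MeV) & (MeV) & & (TeV) & (TeV)\\
\hline
Diamond  & 0.040 & 0.19 & 10.5 & 0.65 & 150 & 0.7 & 0.003 & 1.5 & 93\\
Aluminum & 0.105 & 0.06 & 4.0  & 0.82 & 120 & 0.9 & 0.015 & 3.1 & 69\\
Silicon  & 0.075 & 0.09 & 3.7  & 0.83 & 120 & 0.9 & 0.015 & 3.3 & 72\\
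Iron     & 0.068 & 0.09 & 7.5  & 0.47 & 200 & 4.7 & 0.023 & 1.3 & 14\\
Tungsten & 0.050 & 0.10 & 7.8  & 0.33 & 300 & 24  & 0.075 & 0.9 & 2.7\\
Gold     & 0.087 & 0.04 & 5.8  & 0.37 & 260 & 25  & 0.13  & 1.2 & 2.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the light elements, $k_0$ exceeds $k_{LPM}$ by two orders of magnitude, and $E_F$ is 20 to 60 times smaller than $E_{LPM}$. At 8 GeV, $\gamma\theta$ is between 0.3 and 0.6. The shape near $k_0$ will therefore differ somewhat from Eq.~(\ref{universal}), although the slope in Eq.~(\ref{slope}) is unaffected.

SLAC E-146 found discrepancies with Migdal's formula for iron and carbon at 25 GeV (Anthony \etal, 1997; Klein, 1999). For iron at that energy $k_0\approx1.1$ GeV, and Eq.~(\ref{slope}) puts the recovery of the coherent 9\% at a few hundred MeV. This is in the upper part of the measured range, where the iron spectrum departs from the simulation.

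We do not claim this as an explanation. We do not know the block size in those foils, and $\gamma\theta\approx0.85$ is outside the range of Eq.~(\ref{universal}). The carbon target was pyrolytic graphite, which is strongly textured and is not described by an isotropic average. Also, CERN NA63 found Migdal's theory adequate to about 5\% in a range of light targets, including iron (Andersen \etal, 2013). Such agreement is expected if the blocks are small.

A direct test would compare two foils of the same metal and thickness, one cold worked and one recrystallized. Most systematic errors cancel in the ratio. Amorphous calculations predict a ratio of 1. Equation (\ref{main}) predicts that the recrystallized foil radiates less, by nearly $f$, for $k_{LPM}\ll k\ll k_0$, and that the edge of the deficit moves as $E^{3/2}$. A silicon crystal swept uniformly in orientation would give the same average with a known, nearly perfect lattice.

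\section{Open Problems and Future Possibilities}

The most useful next step is a numerical evaluation of Eqs.~(\ref{Lam}) and (\ref{calG}) for $\gamma\theta\sim1$, with realistic planar potentials. Together with a diffraction measurement of the block size in the foils, this would decide whether the effect is present in the E-146 iron data.

Textured targets need an orientation average with a nonuniform weight, which can raise or lower each $f_g$. Dislocations need a better description than the single length $L$. Below about 100 MeV, the transverse motion must be treated quantum mechanically.

Finally, natural ice and rock salt have large grains, and both have been used or proposed as targets for neutrino induced showers. Equations (\ref{Lg}) and (\ref{Gg}) apply to them once the structure factors are included in $\tilde U_{\bf g}$. The effect on shower development has not been calculated.

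\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}

\item Andersen, K. K. \etal, 2013, ``Experimental investigation of the Landau-Pomeranchuk-Migdal effect in low-$Z$ targets,'' Phys. Rev. {\bf D88}, 072007.

\item Anthony, P. L. \etal, 1997, ``Bremsstrahlung suppression due to the LPM and dielectric effects in a variety of materials,'' Phys. Rev. {\bf D56}, 1373.

\item Arnold, P., J. Bautista, O. Elgedawy and S. Iqbal, 2026a, ``Revisiting extremely high energy QED bremsstrahlung in matter: large modifications to the LPM effect,'' JHEP {\bf 03}, 015.

\item Arnold, P., J. Bautista, O. Elgedawy and S. Iqbal, 2026b, ``Extremely high-energy bremsstrahlung in matter,'' arXiv:2604.18685.

\item Baier, V. N. and V. M. Katkov, 1998, ``The theory of the Landau, Pomeranchuk, Migdal effect,'' Phys. Rev. {\bf D57}, 3146.

\item Baier, V. N. and V. M. Katkov, 2007, ``Opportunity to study the LPM effect in oriented crystal at GeV energy,'' arXiv:0711.3670.

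\item Baier, V. N., V. M. Katkov and V. M. Strakhovenko, 1998, {\it Electromagnetic Processes at High Energies in Oriented Single Crystals} (World Scientific, Singapore).

\item Bethe, H. A. and W. Heitler, 1934, ``On the stopping of fast particles and on the creation of positive electrons,'' Proc. Roy. Soc. {\bf A146}, 83.

\item Bondarenco, M. V., 2010, ``Coherent bremsstrahlung in a bent crystal,'' Phys. Rev. {\bf A81}, 052903; arXiv:0908.4503.

\item Fannjiang, A. and G. Papanicolaou, 1994, ``Convection enhanced diffusion for periodic flows,'' SIAM J. Appl. Math. {\bf 54}, 333.

\item Gemmell, D. S., 1974, ``Channeling and related effects in the motion of charged particles through crystals,'' Rev. Mod. Phys. {\bf 46}, 129.

\item Klein, S., 1999, ``Suppression of bremsstrahlung and pair production due to environmental factors,'' Rev. Mod. Phys. {\bf 71}, 1501; hep-ph/9802442.

\item Lindhard, J., 1965, ``Influence of crystal lattice on motion of energetic charged particles,'' Kgl. Danske Videnskab. Selskab, Mat. Fys. Medd. {\bf 34}, No. 14.

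\item Mazzolari, A. \etal, 2020, ``Broad angular anisotropy of multiple scattering in a Si crystal,'' Eur. Phys. J. {\bf C80}, 63; arXiv:1909.07691.

\item Migdal, A. B., 1956, ``Bremsstrahlung and pair production in condensed media at high energies,'' Phys. Rev. {\bf 103}, 1811.

\item O'Neil, T., 1965, ``Collisionless damping of nonlinear plasma oscillations,'' Phys. Fluids {\bf 8}, 2255.

\item Ter-Mikaelian, M. L., 1972, {\it High Energy Electromagnetic Processes in Condensed Media} (Wiley, New York).

\item Tsai, Y. S., 1974, ``Pair production and bremsstrahlung of charged leptons,'' Rev. Mod. Phys. {\bf 46}, 815.

\item Zakharov, B. G., 1996, ``Fully quantum treatment of the Landau-Pomeranchuk-Migdal effect in QED and QCD,'' JETP Lett. {\bf 63}, 952.

\item Zakharov, V. E. and V. I. Karpman, 1963, ``On the nonlinear theory of the damping of plasma waves,'' Sov. Phys. JETP {\bf 16}, 351.

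\end{list}

\end{document}
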